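\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\let\div\relax
\DeclareMathOperator\div{div}
\DeclareMathOperator\dist{dist}
\newcommand\Rd{{\mathbb R^d}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[A short proof of a critical blowup rate]{A short proof of a critical blowup rate for the high-dimensional Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Palasek's quantitative regularity and blowup theorems for Navier-Stokes solutions in $L_t^\infty L_x^d(\Rd)$, $d\geq4$. The proof also saves one exponential, so that the critical norm exceeds $(\log\log\log(T_*-t)^{-1})^c$ along a sequence of times tending to any blowup time $T_*$. It rests on one weighted energy inequality and one Carleman inequality, both proved here.
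\end{abstract}

\maketitle

\section{Introduction}

We study the incompressible Navier-Stokes equations with unit viscosity,
\begin{equation}\label{ns}
\partial_tu-\Delta u+\mathbb P\div(u\otimes u)=0,\qquad\div u=0,
\end{equation}
on $\Rd$, $d\geq3$. Here $\mathbb P$ is the Leray projection, and the pressure is $p=-\Delta^{-1}\div\div(u\otimes u)$. A solution on a compact time interval is \emph{classical} if it is smooth and lies, with all its derivatives, in $L_t^\infty L_x^2$. It \emph{blows up} at $T_*<\infty$ if it is classical on $[0,T]$ for all $T<T_*$ and does not extend smoothly to $[0,T_*]$.

The criteria of Leray \cite{leray} and of Prodi, Serrin and Ladyzhenskaya detect blowup in $L_x^q$ for $q>d$. They miss the exponent $q=d$, for which the norm is invariant under the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$. That this norm is also unbounded at a blowup was shown for $d=3$ by Escauriaza, Seregin and \v Sver\'ak \cite{ess}. For $d\geq4$ see Dong and Du \cite{dongdu}, and Dong and Wang \cite{dw}, whose proof avoids a gap in \cite{dongdu}. These proofs use compactness and give no rate. Tao \cite{tao} obtained a triple logarithmic rate for $d=3$, and Palasek \cite{pal} a quadruple logarithmic rate for $d\geq4$. To our knowledge, \cite{pal} contains the only quantitative proof in high dimensions. The purpose of this paper is to give a simpler one, which turns out to yield more.

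\begin{thm}\label{blowupthm}
Let $d\geq3$. There is $c=c(d)>0$ such that every classical solution of \eqref{ns} which blows up at $T_*$ satisfies
\[
\limsup_{t\,\uparrow\,T_*}\frac{\|u(t)\|_{L^d(\Rd)}}{(\log\log\log\frac1{T_*-t})^c}=\infty.
\]
\end{thm}

We deduce this from an explicit estimate for solutions obeying
\begin{equation}\label{critical}
\|u\|_{L_t^\infty L_x^d}\leq A,\qquad A\geq2.
\end{equation}

\begin{thm}\label{regularitythm}
Let $d\geq3$ and $j\geq0$. There is $C=C(j,d)$ such that every classical solution of \eqref{ns} on $[0,T]$ obeying \eqref{critical} satisfies
\[
\|\nabla^ju(t)\|_{L^\infty(\Rd)}\leq\exp\exp\exp(A^C)\,t^{-\frac{1+j}2},\qquad0<t\leq T.
\]
\end{thm}

\begin{remark}
Theorems 1.1 and 1.2 of \cite{pal} are these statements for $d\geq4$ with one more logarithm and one more exponential, so they follow at once. For $d=3$ we recover the bounds of \cite{tao}. In that dimension a recent preprint of Liu and Meng \cite{lm} obtains a double exponential bound. Like \cite{tao}, it uses time intervals of quantitative regularity on the whole space, which the energy inequality does not provide when $d\geq4$.
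\end{remark}

The proof in \cite{pal} follows a high frequency concentration backward in time, outward in space, and forward to the final time. We keep this route, which is Tao's, but travel it in reverse and propagate smallness. By pigeonholing, $u$ is extremely small at the final time on a wide annulus around a given point. We show that $u$ is then small near that point at an earlier time, and hence bounded at the point itself. Three observations make this short.

First, $\epsilon$-regularity follows from a single differential inequality for the energy weighted by the heat evolution of $|x|^{-d+1/2}$. As a consequence, at every time and scale $u$ is regular outside $A^{O(1)}$ balls. This takes the place of the Picard decomposition, the Littlewood-Paley iteration and the back propagation in \cite[Sections 2 and 3]{pal}. Since it bounds $u$ pointwise, the enstrophy estimates of \cite[Section 6]{pal} are not needed either.

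Second, $A^{O(1)}$ sufficiently small balls are negligible in the div-curl system for a field in $L^d$. It is therefore enough to control the vorticity in the regular region. This removes the need to locate a vorticity concentration inside a regular cylinder, which in \cite[Proposition 5.1]{pal} requires separate arguments for $d=4$ and $d\geq5$.

Third, if the cutoff in the Gaussian Carleman inequality is placed on a level set of the weight, one obtains smallness up to the boundary of a ball of regularity. At depth $h$ in a ball of radius $\rho$ the bound has the form $e^{-c\rho h}$. For very large $\rho$ this is already a form of backward uniqueness, so the second Carleman inequality used in \cite{ess,tao,pal} can be dropped. It also lets us cross a wide regular annulus in one step, which saves the exponential.

Several ingredients have precedents. Weighted energy criteria go back to Caffarelli, Kohn and Nirenberg \cite{ckn}; see also \cite{kmt}. Dong and Wang \cite{dw} test with the backward heat kernel and use the $L^d$ bound to make the energy flux superlinear, and a monotonicity formula plays a similar role for the nonlinear heat equation in \cite{bmt}. Counting bad points by their critical mass goes back to Neustupa \cite{neustupa}. Barker and Prange \cite{bp} moved Tao's scheme to physical space. A count of exceptional points, and a div-curl argument without holes, also appear in \cite{lm}. Our Carleman inequality is a variant of those in \cite{ef,ess,tao}, and Lemma \ref{onestep} is related to the two-sphere one-cylinder inequalities of \cite{efv}. Iterating it along a thin cone is an idea taken from \cite[Section 4]{pal}. No result of these papers is assumed.

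Section \ref{prelim} fixes notation and lists the textbook estimates we use. Section \ref{tools} treats $\epsilon$-regularity and Section \ref{carleman} unique continuation. They are combined in Section \ref{main}, and the theorems are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Constants implicit in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$ and on any subscripts. Following \cite{tao}, we fix $C_0=C_0(d)$ much larger than the dimensional constants and put $A_j=A^{C_0^j}$. Replacing $A$ by a fixed power of itself, we assume $A\geq C_0$. Throughout,
\[
\eta:=A_2^{-1}.
\]
In Sections \ref{prelim}--\ref{main}, $u$ is a classical solution obeying \eqref{critical} on the time interval under discussion. We write $B(x,r)$ for the closed ball, $B(r)=B(0,r)$, $Q(r)=[-r^2,0]\times B(r)$, and $\|\cdot\|_q$ for the norm of $L^q(\Rd)$. We set
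\[
\Psi(x):=(1+|x|)^{-d+\frac12},\qquad\|f\|_*^2:=\int_\Rd|f|^2\Psi\,dx,
\]
and note that $\Psi\in L^{d/(d-1)}$. We call $u$ \emph{$\ell$-regular} on a spacetime set if on that set
\[
|\nabla^ju|\leq A^{-1}\ell^{-1-j},\qquad j=0,1,2,3.
\]
The vorticity $\omega_{ij}=\partial_iu_j-\partial_ju_i$ solves $(\partial_t-\Delta+u\cdot\nabla)\omega_{ij}=\omega_{ki}\partial_ju_k-\omega_{kj}\partial_iu_k$, so
\begin{equation}\label{vort}
|\partial_t\omega-\Delta\omega|\lesssim|u||\nabla\omega|+|\nabla u||\omega|.
\end{equation}

\subsection{Standard estimates}

Besides the Sobolev and Hardy-Littlewood-Sobolev inequalities, we use two linear facts. The Riesz transforms are bounded on $L^q(\Psi\,dx)$ for $1<q<\infty$, because $\Psi$ is a Muckenhoupt weight for every such $q$ \cite[Chapter V]{stein}. The operator $e^{\tau\Delta}\mathbb P\div$ in Duhamel's formula is convolution with a kernel $K_\tau$ satisfying
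\begin{equation}\label{oseen}
|\nabla^jK_\tau(x)|\lesssim_j(|x|+\sqrt\tau)^{-d-1-j},\qquad j\geq0;
\end{equation}
see \cite[Chapter 11]{lr}. This gives the following form of Serrin's interior estimate \cite{serrin}.

\begin{lem}\label{interior}
If $|u|\leq1$ on $Q(1)$, then $|\nabla^ju|\leq A^{O_j(1)}$ on $Q(1/2)$ for every $j\geq0$.
\end{lem}

\begin{proof}
By \eqref{oseen}, the $L^1$ norms of $K_\tau$, $\nabla K_\tau$ and $|x|^{1/2}\nabla K_\tau$ are $O(\tau^{-1/2})$, $O(\tau^{-1})$ and $O(\tau^{-3/4})$. Also $\int\nabla K_\tau=0$. Hence
\[
\|K_\tau*F\|_{C^{\alpha+1/2}}\lesssim_\alpha\tau^{-3/4}\|F\|_{C^\alpha},\qquad0<\tau\leq1,\quad\alpha=0,\tfrac12,1,\dots.
\]
Let $\frac12\leq r'<r\leq1$, and let $\chi\in C_c^\infty(B(r))$ equal $1$ near $B(r')$. In Duhamel's formula from time $-r^2$, split $u\otimes u$ using $\chi$ and $1-\chi$. By \eqref{critical}, \eqref{oseen} and H\"older's inequality, each spatial derivative of the linear term and of the term with $1-\chi$ is bounded on $Q(r')$ by a multiple of $A^2$. Applying the last display to the term with $\chi$, we get
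\[
\|u\|_{L_t^\infty C_x^{\alpha+1/2}(Q(r'))}\lesssim_{\alpha,r,r'}A^2+\|u\|_{L_t^\infty C_x^\alpha(Q(r))}^2.
\]
Iterate this $2j$ times.
\end{proof}

\section{Tools for locating regular regions}\label{tools}

\subsection{A weighted energy estimate}

\begin{prop}[$\epsilon$-regularity]\label{epsreg}
Let $\frac18\leq\tau_0\leq2$ and let $u$ be defined on $[-\tau_0,0]$. If $\|u(-\tau_0)\|_*\leq A^{-d}$, then $|u(0,0)|\leq1$.
\end{prop}

\begin{proof}
Let $\Phi_\tau=e^{\tau\Delta}|x|^{-d+1/2}$. Splitting $|x|^{-d+1/2}$ into a compactly supported integrable part and a smooth tail, and then scaling, one finds
\[
\Phi_\tau\sim(|x|+\sqrt\tau)^{-d+\frac12},\qquad|\nabla\Phi_\tau|\lesssim(|x|+\sqrt\tau)^{-d-\frac12}.
\]
With $u$ and $p$ evaluated at time $-\tau$, put
\[
H(\tau)=\int|u|^2\Phi_\tau,\qquad D(\tau)=\int|\nabla u|^2\Phi_\tau,\qquad J(\tau)=\int(|u|^2+2p)\,u\cdot\nabla\Phi_\tau.
\]
As $\Phi$ solves the heat equation, the local energy identity reads $H'=2D-J$. We claim that
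\begin{equation}\label{flux}
|J|\lesssim A\,(\tau^{3/4}H)^{1/d}\,(D+H/\tau).
\end{equation}
The scaling which takes $\tau$ to $1$ multiplies $H$ by $\tau^{3/4}$, and $D$ and $J$ by $\tau^{7/4}$. So we may assume $\tau=1$. Let $v=\Phi_1^{1/2}u$, so that $\|v\|_2^2=H$ and $\|v\|_{H^1}^2\lesssim D+H$. Let $q=\frac{2d}{d+2}$, whose dual exponent $q'=\frac{2d}{d-2}$ is the Sobolev exponent. We have $\Phi_1\sim\Psi$ and $|\nabla\Phi_1|\lesssim\Phi_1^{1+1/d}=\Phi_1^{1/q}\Phi_1^{1/2}$. H\"older's inequality and the weighted bound for the Riesz transforms give
\begin{align*}
|J|&\lesssim\big\||u|^2\Phi_1^{1/q}\big\|_q\|v\|_{q'}=\big\||u|^{1-\frac2d}|v|^{\frac2d}|v|\big\|_q\|v\|_{q'}\leq\|u\|_d^{1-\frac2d}\|v\|_2^{\frac2d}\|v\|_m\|v\|_{q'},
\end{align*}
where $\frac1m=\frac12-\frac{d-2}{d^2}$. Since $2<m<q'$, Sobolev's inequality yields \eqref{flux}.

By hypothesis $H(\tau_0)\lesssim A^{-2d}$. On any interval $[\tau_1,\tau_0]$ where $\tau^{3/4}H\leq A^{-3d/2}$, the bound \eqref{flux} gives $H'\geq-H/(8\tau)$. Thus $\tau^{1/8}H$ is nondecreasing there, and
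\begin{equation}\label{H}
H(\tau)\lesssim A^{-2d}\tau^{-1/8}.
\end{equation}
This improves the assumed bound, so by continuity \eqref{H} holds on $(0,\tau_0]$. Finally, $|K_\tau|\lesssim\tau^{-3/4}\Phi_\tau$ by \eqref{oseen}. Duhamel's formula, with Cauchy-Schwarz for the linear term, gives
\[
|u(0,0)|\lesssim\|u(-\tau_0)\|_*+\int_0^{\tau_0}\tau^{-3/4}H(\tau)\,d\tau\lesssim A^{-d}.\qedhere
\]
\end{proof}

\subsection{Regularity outside finitely many balls}

\begin{prop}[Few bad balls]\label{few}
Let $\ell>0$ and let $u$ be defined on $[t_0-A_1\ell^2,t_0]$. There is a set $Z\subset\Rd$ of at most $A_1$ points such that $u$ is $\ell$-regular on
\[
[t_0-\ell^2,t_0]\times\{x:\dist(x,Z)\geq A_1\ell\}.
\]
\end{prop}

\begin{proof}
Translate and rescale so that $t_0=0$ and $\ell=2A_1^{-1/2}$. Let
\[
f(x)=\|u(-2,x+\cdot)\|_*^2=(|u(-2)|^2*\Psi)(x).
\]
Young's inequality gives $\|f\|_d\lesssim A^2$, and $f(x)\sim f(x')$ when $|x-x'|\leq1$. Let $Z$ be a maximal subset of $\{f>A^{-2d}\}$ with mutual distances at least $1$. Integrating $f^d$ over the balls $B(y,\frac12)$, $y\in Z$, shows that $\#Z\lesssim A^{2d+2d^2}$, so $\#Z\leq A_1$.

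If $\dist(x,Z)\geq1$ then $f(x)\leq A^{-2d}$, and Proposition \ref{epsreg} gives $|u(t,x)|\leq1$ for $-1\leq t\leq0$. By Lemma \ref{interior}, for $j\leq3$ we have $|\nabla^ju|\leq A^{O(1)}\leq A^{-1}\ell^{-1-j}$ on $[-\frac14,0]\times\{\dist(x,Z)\geq2\}$. This set contains the one in the statement.
\end{proof}

\section{A Carleman inequality and unique continuation}\label{carleman}

Let $L=\partial_t+\Delta$. Functions in this section may be vector valued.

\begin{prop}[Carleman inequality]\label{carl}
Let $0<\sigma<1$, $a\geq1$, and $\phi=\frac a{\sqrt t}-\frac{|x|^2}{8t}+\mathrm{const}$. For all $W\in C_c^\infty([\sigma,6)\times\Rd)$,
\[
\iint te^{2\phi}(|W|^2+|\nabla W|^2)\,dx\,dt\lesssim\iint te^{2\phi}|LW|^2\,dx\,dt+\frac a{\sqrt\sigma}\|(e^\phi W)(\sigma)\|_2^2.
\]
\end{prop}

\begin{proof}
Put $V(t,y)=t^{d/4}(e^\phi W)(t,\sqrt t\,y)$ and $S=-\Delta_y+\frac{|y|^2}{16}-\frac a{2\sqrt t}$. Then $\|V\|_2=\|e^\phi W\|_2$, and the chain rule gives
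\[
t^{d/4}(e^\phi LW)(t,\sqrt t\,y)=\partial_tV-t^{-1}SV.
\]
We expand the square and discard $t\|\partial_tV\|_2^2$. As $S$ is symmetric,
\[
t\|e^\phi LW\|_2^2\geq t^{-1}\|SV\|_2^2+\frac a{4t^{3/2}}\|V\|_2^2-\frac d{dt}\langle SV,V\rangle.
\]
Integrate in $t$, using $\langle SV,V\rangle\geq-\frac a{2\sqrt\sigma}\|V\|_2^2$ at $t=\sigma$. This bounds the integral of $t^{-1}\|SV\|_2^2+at^{-3/2}\|V\|_2^2$ by the right side of the proposition. It remains to note that
\[
t\|e^\phi\nabla W\|_2^2=\big\|\nabla V+\tfrac y4\otimes V\big\|_2^2\leq2\langle SV,V\rangle+\frac a{\sqrt t}\|V\|_2^2\leq t^{-1}\|SV\|_2^2+\Big(t+\frac a{\sqrt t}\Big)\|V\|_2^2,
\]
and that $t+at^{-1/2}\lesssim at^{-3/2}$ for $t\leq6$.
\end{proof}

We use this to carry smallness of the vorticity inward, past the bad balls of Proposition \ref{few}.

\begin{prop}[Unique continuation past the bad balls]\label{chain}
Let $\#Z\leq A_1$ and let $u$ be $1$-regular on $[-1,0]\times\{\dist(x,Z)\geq A_1\}$. Suppose that $\dist(x_*,Z)\geq A_2$, $R\geq10$, and
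\[
|\omega|\leq\exp(-e^{A_3}R^2)\quad\text{on }[-1,0]\times\{R/2\leq|x-x_*|\leq2R\}.
\]
Then $|\omega(-\frac12,x_*)|\leq e^{-R}$.
\end{prop}

The basic step is the next lemma. Its important feature is that $h$ may be far smaller than $\rho$.

\begin{lem}\label{onestep}
Let $u$ be $1$-regular on $[t_0-5\tau,t_0]\times B(x_0,\rho)$, where $0<\tau\leq1$ and $\sqrt\tau\leq\eta\rho$. Suppose that
\[
|\omega(t_0)|\leq\exp\Big(-\frac{\rho^2}{\eta^2\tau}\Big)\quad\text{on }B(x_0,\eta\rho).
\]
Then for $\sqrt\tau\leq h<\rho$,
\[
|\omega(t_0-\tau)|\leq\exp\Big(-\frac{\eta\rho h}\tau\Big)\quad\text{on }B(x_0,\rho-h).
\]
\end{lem}

\begin{proof}[Proof of Proposition \ref{chain}]
Call a ball \emph{clear} if it lies in $\{\dist(x,Z)\geq A_1\}$. The unit sphere is not covered by $A_1$ caps whose radius is a small multiple of $A_1^{-1}$. So there is a unit vector $\theta$ making an angle $\gtrsim A_1^{-1}$ with $y-x_*$ for every $y\in Z$. Put $x(s)=x_*+(s-1)\theta$. For $s\geq1$ and $y\in Z$ we have $|x(s)-y|\gtrsim A_1^{-1}\max(s-1,A_2)$, and hence $B(x(s),3\eta s)$ is clear.

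Call an interval $[s',s]\subset[1,R]$ \emph{admissible} if the ball $B(x(s),s-s'+2\eta s')$ is clear. This holds in each of the following cases.
\begin{enumerate}
\item[(i)] $s\leq(1+\eta)s'$. Indeed, the radius is then at most $3\eta s$.
\item[(ii)] $[s',s]$ is disjoint from $E:=\bigcup_{y\in Z}(r_y/4,4r_y)$, where $r_y=|y-x(0)|\geq2A_1$. Indeed, the ball lies in $\{s'/2\leq|x-x(0)|\leq2s\}$, while each $r_y$ is at most $s'/4$ or at least $4s$.
\end{enumerate}
The set $E$ has at most $A_1$ components, and its measure with respect to $ds/s$ is $O(A_1)$. We can therefore cut $[1,R]$ into admissible intervals at points $1=s_0<\dots<s_n=R$, with $n\lesssim A_1/\eta$ regardless of $R$. Define
\[
b_k=\eta^{-5k-5}R,\qquad\tau_k=\frac{s_k}{\eta^2b_k}\leq\eta^{5k+3},\qquad t_k=-\tfrac12+\sum_{i=1}^k\tau_i.
\]
We show by downward induction on $k$ that
\begin{equation}\label{ind}
|\omega(t_k)|\leq e^{-b_ks_k}\quad\text{on }B(x(s_k),\eta s_k).
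\end{equation}
The case $k=n$ follows from the hypothesis, since $\eta^{-5n-5}\leq e^{A_3}$. The case $k=0$ implies the proposition.

Assume \eqref{ind} for some $k\geq1$. We apply Lemma \ref{onestep} at $(t_k,x(s_k))$ with
\[
\tau=\tau_k,\qquad\rho=s_k-s_{k-1}+2\eta s_{k-1}\in[2\eta s_k,s_k],\qquad h=\eta s_{k-1}.
\]
This is allowed: the ball is clear, $[t_k-5\tau_k,t_k]\subset[-1,0]$, $\sqrt{\tau_k}\leq\eta^4\leq\min(\eta\rho,h)$, and $\rho^2/(\eta^2\tau_k)\leq b_ks_k$. The ball $B(x(s_k),\rho-h)$ contains $B(x(s_{k-1}),\eta s_{k-1})$, and
\[
\frac{\eta\rho h}{\tau_k}=\eta^4b_ks_{k-1}\frac\rho{s_k}\geq b_{k-1}s_{k-1}.
\]
This proves \eqref{ind} for $k-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{onestep}]
Let $\sigma=\eta^4/4$, $t_1=1+\sigma$, and
\[
w(t,x)=\omega\big(t_0-\tau(t-\sigma),\,x_0+\sqrt\tau\,x\big).
\]
Rename $\rho/\sqrt\tau$ and $h/\sqrt\tau$ as $\rho$ and $h$, so that $\rho\geq\eta^{-1}$ and $h\geq1$. By regularity and \eqref{vort},
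\begin{equation}\label{w}
|w|+|\nabla_{t,x}w|\leq1,\qquad|Lw|\lesssim A^{-1}(|w|+|\nabla w|)\qquad\text{on }[\sigma,\sigma+5]\times B(\rho).
\end{equation}
We know that $|w(\sigma)|\leq e^{-\rho^2/\eta^2}$ on $B(\eta\rho)$, and must show that $|w(t_1)|\leq e^{-\eta\rho h}$ on $B(\rho-h)$. Take
\[
\phi(t,x)=\frac{\rho^2-\rho^2(1-\sqrt{t/t_1})^2-|x|^2}{8t}=\frac{\rho^2}{4\sqrt{t_1t}}-\frac{|x|^2}{8t}-\frac{\rho^2}{8t_1}.
\]
This is the weight of Proposition \ref{carl} with $a=\rho^2/(4\sqrt{t_1})$. Where $\phi\geq0$ we have $|x|\leq\rho$ and $t\leq4t_1<\sigma+5$. Where $\phi(\sigma,x)\geq0$ we have $|x|^2\leq2\rho^2\sqrt\sigma=\eta^2\rho^2$ and $\phi(\sigma,x)\leq\rho^2/(2\eta^2)$, so that $e^\phi|w|\leq1$ there.

Let $W=\chi(\phi)w$, where $\chi:\mathbb R\to[0,1]$ is smooth, vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. Extended by zero, $W$ belongs to $C_c^\infty([\sigma,6)\times\Rd)$. Since $\sigma\geq\rho^{-4}/4$, the first two derivatives of $\phi$ are bounded by $\rho^{O(1)}$ on the cylinder in \eqref{w}. Therefore
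\[
|LW|\lesssim A^{-1}(|W|+|\nabla W|)+\rho^{O(1)}\mathbf 1_{\{1/2\leq\phi\leq1\}}.
\]
Apply Proposition \ref{carl}. The first term is absorbed on the left, while the second term and the boundary term contribute $\rho^{O(1)}$. Thus
\begin{equation}\label{L2}
\iint_{\{\phi\geq1,\ t\geq\sigma\}}te^{2\phi}|w|^2\,dx\,dt\leq\rho^{O(1)}.
\end{equation}

Now let $|x|\leq\rho-h$, and put $\mu=|w(t_1,x)|\leq1$ and
\[
m=\phi(t_1,x)=\frac{\rho^2-|x|^2}{8t_1}\geq\frac{\rho h}9.
\]
On the ball in $\mathbb R^{d+1}$ of radius $\mu\rho^{-3}$ about $(t_1,x)$ we have $|w|\geq\mu/2$ by \eqref{w}. We also have $\phi\geq m-1\geq1$ there, because $|\nabla_{t,x}\phi|\lesssim\rho^2$. So \eqref{L2} gives $\mu^{d+3}e^{2m}\leq\rho^{O(1)}$. The right side is at most $e^m$, since $m\geq\rho/9$ and $\rho\geq A_2$. Hence $\mu\leq e^{-m/(d+3)}\leq e^{-\eta\rho h}$.
\end{proof}

\section{Main proposition}\label{main}

\begin{prop}[Regularity from one small annulus]\label{mainprop}
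Let $u$ be defined on $[-A_1,0]$ and let $N=\exp(A_5)$. If
\begin{equation}\label{small}
\|u(0)\|_{L^d(\{1\leq|x|\leq N\})}\leq e^{-N^3},
\end{equation}
then $|u(0,0)|\leq1$.
\end{prop}

\begin{proof}
We verify the hypothesis of Proposition \ref{epsreg} with $\tau_0=\frac18$.

\smallskip
\emph{Step 1: the vorticity is small on a distant shell.}
Take $Z$ from Proposition \ref{few} with $t_0=0$ and $\ell=1$, and let $\Lambda=\exp(A_4)$. For some integer $1\leq j\leq A_1+1$, the annulus $\{\Lambda^j\leq|x|<\Lambda^{j+1}\}$ misses $Z$. Put $R=10\Lambda^j$. Then $\Lambda R\leq N$, and $u$ is $1$-regular on $[-1,0]\times\Omega$, where
\[
\Omega=\{R/5\leq|x|\leq\Lambda R/20\}.
\]
Given $x$ with $R/4\leq|x|\leq3R$, let
\[
\rho=\Lambda R/50,\qquad h=R/20,\qquad x_0=(\rho+R/5)\,x/|x|.
\]
Then $B(x_0,\rho)\subset\Omega$ and $x\in B(x_0,\rho-h)$. Let $y\in B(x_0,\eta\rho)$ and $\epsilon=e^{-N^3/3}$. Taylor's formula, the bound $|\nabla^2u|\leq1$ and \eqref{small} give
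\[
|\nabla u(0,y)|\lesssim\epsilon^{-2}\|u(0)\|_{L^d(B(y,\epsilon))}+\epsilon\lesssim e^{-N^3/3}.
\]
As $\rho\leq N$, it follows that $|\omega(0,y)|\leq\exp(-10\rho^2/\eta^2)$. So Lemma \ref{onestep} applies at $(0,x_0)$ for every $\tau\in[\frac1{10},\frac15]$, and we obtain
\begin{equation}\label{shell}
|\omega|\leq\exp(-\eta\Lambda R^2/200)\quad\text{on }[-\tfrac15,-\tfrac1{10}]\times\{R/4\leq|x|\leq3R\}.
\end{equation}

\smallskip
\emph{Step 2: the vorticity is small outside a few tiny balls.}
Apply Proposition \ref{few} again, now with $\ell=A_3^{-1}$ and $t_0=-\frac18+\frac12\ell^2$, and call the resulting set $Z'$. Let $r=A_2\ell$. Suppose that $|x_*|\leq R/4$ and $\dist(x_*,Z')\geq r$. Then $[t_0-\ell^2,t_0]\times\{R/2\leq|x-x_*|\leq2R\}$ lies in the set in \eqref{shell}. Since $\eta\Lambda/200\geq e^{A_3}\ell^{-2}$, Proposition \ref{chain} applies to $\ell u(t_0+\ell^2t,\ell x)$, with $Z'/\ell$, $x_*/\ell$, $R/\ell$ in place of $Z$, $x_*$, $R$. It yields
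\begin{equation}\label{holes}
|\omega(-\tfrac18,x_*)|\leq\ell^{-2}e^{-R/\ell}\leq e^{-R}\qquad\text{if }|x_*|\leq R/4\text{ and }\dist(x_*,Z')\geq r.
\end{equation}

\smallskip
\emph{Step 3: the velocity is small.}
All functions are now evaluated at time $-\frac18$. Take $\chi\in C_c^\infty(B(2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(1)$, and set
\[
\zeta(x)=\chi(8x/R)\prod_{y\in Z'}\Big(1-\chi\Big(\frac{x-y}r\Big)\Big).
\]
Then \eqref{holes} holds on the support of $\zeta$, and $|\nabla\zeta|\lesssim R^{-1}\mathbf 1_{B(R)}+r^{-1}\sum_{y\in Z'}\mathbf 1_{B(y,2r)}$. Apply the identity $\Delta U_j=\partial_i(\partial_iU_j-\partial_jU_i)+\partial_j\div U$ to $U=\zeta u$. As $\div u=0$, we get
\[
|\zeta u|\lesssim|x|^{1-d}*\big(\zeta|\omega|+|\nabla\zeta||u|\big).
\]
Convolution with $|x|^{1-d}$ maps $L^q$ to $L^2$ for $q=\frac{2d}{d+2}$, and $L^{2d/3}$ to $L^{2d}$. Each of the two target norms controls $\|\cdot\|_*$, because $\Psi\in L^\infty\cap L^{d/(d-1)}$. Together with H\"older's inequality and \eqref{critical}, this gives
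\begin{align*}
\|\zeta u\|_*&\lesssim\|\zeta\omega\|_q+R^{-1}\|u\|_{L^{2d/3}(B(R))}+r^{-1}\sum_{y\in Z'}\|u\|_{L^q(B(y,2r))}\\
&\lesssim R^de^{-R}+AR^{-1/2}+AA_1r^{\frac d2-1}.
\end{align*}
For the remaining part of $u$, H\"older's inequality alone gives
\[
\|(1-\zeta)u\|_*\leq A\|\Psi\|_{L^{d/(d-2)}(\{|x|\geq R/8\})}^{1/2}+\sum_{y\in Z'}\|u\|_{L^2(B(y,2r))}\lesssim AR^{-3/4}+AA_1r^{\frac d2-1}.
\]
Since $R\geq\exp(A_4)$, $r=A_2/A_3$ and $d\geq3$, we conclude that $\|u(-\frac18)\|_*\leq A^{-d}$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{regularitythm}]
Fix $(t,x)\in(0,T]\times\Rd$. With $N=\exp(A_5)$, let $n=\lceil A^de^{dN^3}\rceil$ and $\lambda_k=(t/A_1)^{1/2}N^{-k}$ for $1\leq k\leq n$. The annuli $\{y:\lambda_k\leq|y-x|\leq N\lambda_k\}$ have disjoint interiors. By \eqref{critical}, the $L^d$ norm of $u(t)$ is at most $e^{-N^3}$ on one of them. For that $k$, Proposition \ref{mainprop} applies to $(t',x')\mapsto\lambda_ku(t+\lambda_k^2t',x+\lambda_kx')$ and gives
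\[
|u(t,x)|\leq\lambda_k^{-1}\leq A_1^{1/2}N^nt^{-1/2}\leq Mt^{-1/2},\qquad M:=\exp\exp\exp(A_6).
\]
This is the case $j=0$. It implies that $|u|\leq\lambda^{-1}$ on $[t-\lambda^2,t]\times\Rd$ for $\lambda=\sqrt t/(2M)$. Lemma \ref{interior}, rescaled, now gives
\[
\|\nabla^ju(t)\|_\infty\leq A^{O_j(1)}(2M)^{1+j}t^{-\frac{1+j}2},
\]
which is a bound of the required form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{blowupthm}]
Let $C=C(0,d)$ be as in Theorem \ref{regularitythm} and take $c=1/(2C)$. Suppose that the upper limit is finite. Then for $t$ close to $T_*$,
\[
\Big(2+\sup_{0\leq t'\leq t}\|u(t')\|_d\Big)^C\leq\frac12\log\log\log\frac1{T_*-t}.
\]
Theorem \ref{regularitythm} on $[0,t]$ then gives $\|u(t)\|_\infty\leq(T_*-t)^{-1/4}$ for $t$ close to $T_*$. Hence $\int_0^{T_*}\|u\|_\infty^2\,dt<\infty$. By the standard energy inequality $\frac d{dt}\|u\|_{H^k}^2\lesssim_k\|u\|_\infty^2\|u\|_{H^k}^2$, every Sobolev norm of $u$ stays bounded on $[0,T_*)$. So $u$ extends smoothly to $[0,T_*]$, a contradiction.
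\end{proof}

\end{document}
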